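\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fstar}{f^\star}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the minimax rates for\\[0.3ex]
nonparametric regression under covariate shift}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
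Pathak, Ma and Wainwright determined the minimax rate of H\"older
regression under covariate shift in terms of a similarity measure built
from probabilities of balls. We give a short, self-contained proof of
their upper and lower bounds, with explicit constants. The upper bound
reduces to one inverse moment of a count. For the lower bound, a single
construction on a grid covers both regimes of the theorem, and an
elementary estimate of a posterior mean replaces the packing argument,
Fano's inequality and Le Cam's method.
\end{abstract}

\section{Introduction}

A prediction rule is often trained on one population and then used on
another. Under \emph{covariate shift}~\cite{Shi00}, the two populations
share the conditional law of the response but not the law of the
covariates. The data may then be sparse in exactly the region where
predictions are wanted, and one would like to know what this costs.

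To make the question precise, suppose that $n_P$ covariates are drawn
from a \emph{source} distribution $P$ and $n_Q$ from a \emph{target}
distribution $Q$, each with a noisy value of a function $\fstar$. An
estimate $\fhat$ is judged by its mean-squared error (MSE) on the target,
$\E\|\fhat-\fstar\|_Q^2$. Pathak, Ma and Wainwright~\cite{PMW22}
introduced the similarity measure
\begin{equation}\label{eq:rho}
\rho_h(P,Q) := \int_{\cX}\frac{1}{P(\B(x,h))}\ud Q(x),
\end{equation}
where $\B(x,h)$ is the closed ball of radius $h$ about $x$. They showed
that, for H\"older functions, its growth as $h\to0$ determines the best
MSE that can be guaranteed. This paper gives a simpler proof of their
result.

\subsection{Our contributions and related work}

\paragraph{Our contributions.}
We reprove the two theorems of~\cite{PMW22}, along with the corollary that
links them, over the full range of parameters. No outside result beyond
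elementary probability is used.
\begin{enumerate}[label=(\roman*)]
\item The original proof of the upper bound treats empty and nonempty
balls separately, and uses a lemma on sums of two binomials. We bound
both cases by a multiple of $1/(N+1)$, where $N$ counts the covariates in
the ball, and take the expectation in one line.
\item The original lower bound has two proofs, one for each regime. The
first builds piecewise constant densities and controls $\rho_h$ through
transfer exponents and covering numbers, with a case distinction on the
radius of the family. The second builds a different pair. We use one
pair of distributions on a grid, and control $\rho_h$ by counting grid
points.
\item The original argument ends with the Gilbert--Varshamov lemma and
Fano's inequality in one regime, and with Le Cam's method in the other.
We need no packing, divergence or reduction to testing. Their place is
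taken by the fact that $\tanh$ is odd and $1$-Lipschitz.
\end{enumerate}

\paragraph{Related work.}
The measure~\eqref{eq:rho} refines the transfer exponent of Kpotufe and
Martinet~\cite{KM21}. Trottner~\cite{Tro23} extended the upper bound to
Markovian designs. Schmidt-Hieber and Zamolodtchikov~\cite{SZ22}, Zhou and
Yang~\cite{ZY25} and Zamolodtchikov~\cite{Zam26} obtained finer rates for
more regular source-target pairs. The lower bounds
in~\cite{KM21,ZY25,Zam26} concern other classes of problems and, like that
of~\cite{PMW22}, go through packings and Kullback--Leibler divergences. We
know of no earlier alternative proof of Theorem~\ref{thm:lower}.

Our ingredients have clear precedents. The conditional bias-variance
argument is the usual one for kernel estimates~\cite[Chap.~5]{GKKW02}, and
computing inverse moments from a generating function goes back to Chao and
Strawderman~\cite{CS72}. The idea of making $P$ thin where $Q$ lives, and
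placing the remaining mass nearby where the candidate functions vanish,
comes from~\cite{KM21} and is used in~\cite{PMW22}. A point mass serves as
the target in the second construction of~\cite{PMW22}, and Reeve, Cannings
and Samworth~\cite{RCS21} combine discrete marginals with Assouad's lemma
in transfer classification.

Putting independent random signs on disjoint bumps is also classical. The
argument closest to ours is that of Gy\"orfi et
al.~\cite[Thm.~3.2]{GKKW02}, who bound the error of the Bayes test for each
sign. We estimate the sign in squared loss instead, using the familiar
$\tanh$ formula for a binary signal in Gaussian noise
(e.g.,~\cite{GSV05}). The van Trees inequality is another way to avoid
testing~\cite{GL95,You26}, at the cost of a smooth prior and an integration
by parts. Our contribution is the reduction of the theorems
of~\cite{PMW22} to these few elementary steps.

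\subsection{Notation}

The covariates lie in a metric space $(\cX,d)$ with its Borel
$\sigma$-algebra. As is implicit in~\eqref{eq:rho}, we take $d$ to be
jointly measurable, which is automatic when $\cX$ is separable. We write
$\|g\|_\nu^2:=\int g^2\ud\nu$ and $t_+:=\max\{t,0\}$, and set
$1/0:=\infty$.

\medskip
Section~\ref{sec:main} states the results, Section~\ref{sec:proofs} proves
them, and Section~\ref{sec:discussion} closes with some remarks.

\section{How the similarity measure determines the rate}
\label{sec:main}

This section sets up the model and states the results of~\cite{PMW22},
numbered as they are there, with the constants that our proofs give.

\subsection{Observation model and assumptions}

We observe $n=n_P+n_Q$ independent pairs $(X_i,Y_i)\in\cX\times\R$ with
\[
Y_i=\fstar(X_i)+\xi_i,\qquad \E[\xi_i\mid X_i]=0 .
\]

\begin{assumption}[H\"older continuity]\label{as:holder}
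There are $L>0$ and $\beta\in(0,1]$ such that
$|\fstar(x)-\fstar(y)|\leq L\,d(x,y)^\beta$ for all $x,y\in\cX$.
\end{assumption}

\begin{assumption}[Covariate shift]\label{as:shift}
The first $n_P$ covariates have law $P$, and the other $n_Q$ have law $Q$.
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
There is $\sigma>0$ such that $\E[\xi_i^2\mid X_i]\leq\sigma^2$ for every
$i$.
\end{assumption}

\subsection{An upper bound for the Nadaraya--Watson estimator}

Given a bandwidth $h>0$, the Nadaraya--Watson
estimate~\cite{Nad64,Wat64} $\fhat_h(x)$ is the average of those $Y_i$ for
which $X_i\in\B(x,h)$. It is zero if there are none. Its error depends on
the pooled covariate distribution $\mu_n:=(n_PP+n_QQ)/n$.

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{as:holder}--\ref{as:noise}, for every $h>0$,
\[
\E\|\fhat_h-\fstar\|_Q^2\leq L^2h^{2\beta}
+\frac{\|\fstar\|_\infty^2+2\sigma^2}{n}\,\rho_h(\mu_n,Q).
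\]
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof-upper}. In particular,
the numerical constant in~\cite[Thm.~1]{PMW22} can be taken to be $2$.

\subsection{Consequences for $\alpha$-families}

From now on $\cX=[0,1]$ with its usual metric, and $\cF(\beta,L)$ is the
class of functions that satisfy Assumption~\ref{as:holder} and vanish at
$0$. For $C\geq1$, the $\alpha$-families of source-target pairs
are\footnote{In~\cite{PMW22}, the first condition defining $\cD'$ is
written for $h\leq\Delta$. We read $\Delta$ as the diameter of $[0,1]$.}
\begin{align*}
\cD(\alpha,C)&:=\big\{(P,Q) \mid \rho_h(P,Q)\leq Ch^{-\alpha}
\text{ for all }h\in(0,1]\big\},\\
\cD'(\alpha,C)&:=\big\{(P,Q) \mid \rho_h(P,Q)\leq Ch^{-\alpha}
\text{ and }\rho_h(Q,Q)\leq C\text{ for all }h\in(0,1]\big\}.
\end{align*}
There are two regimes, each with its own family and its own rate $\psi$:
\begin{align*}
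&\text{(a)}\quad \alpha\geq1, &&\text{family }\cD(\alpha,C),
&\psi&:=\Big\{\Big(\frac{n_P}{\sigma^2}\Big)^{\frac{2\beta+1}{2\beta+\alpha}}
+\frac{n_Q}{\sigma^2}\Big\}^{-\frac{2\beta}{2\beta+1}};\\
&\text{(b)}\quad 0<\alpha\leq1, &&\text{family }\cD'(\alpha,C),
&\psi&:=\Big\{\Big(\frac{n_P}{\sigma^2}\Big)^{\frac{2\beta}{2\beta+\alpha}}
+\frac{n_Q}{\sigma^2}\Big\}^{-1}.
\end{align*}
To treat them together, put $\eta=1$ in regime~(a) and $\eta=0$ in
regime~(b). Let $r$ be the largest number such that
\begin{equation}\label{eq:r}
n_P\,r^{2\beta+\alpha}\leq\sigma^2\qquad\text{and}\qquad
n_Q\,r^{2\beta+\eta}\leq\sigma^2 .
\end{equation}
Then $r^{-(2\beta+\eta)}$ is the larger of the two summands in the
definition of $\psi$, so that
\begin{equation}\label{eq:rate}
\psi\leq r^{2\beta}\leq2\psi .
\end{equation}
The radius $r$ is the bandwidth in the upper bound and the grid spacing in
the lower bound.

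\begin{corollary}\label{cor:upper}
Suppose that Assumptions~\ref{as:shift} and~\ref{as:noise} hold, with
$\sigma\geq L$ and $\max\{n_P,n_Q\}\geq\sigma^2$. In either regime, every
pair $(P,Q)$ in the family satisfies
\[
\sup_{\fstar\in\cF(\beta,L)}\E\|\fhat_r-\fstar\|_Q^2\leq(2L^2+12C)\,\psi .
\]
\end{corollary}

\noindent The proof is in Section~\ref{sec:proof-cor}.

\subsection{Matching lower bounds}

No estimator improves on this rate over the whole family. As in the proof
in~\cite{PMW22}, this is so already for \emph{Gaussian noise}, meaning that
the $\xi_i$ are i.i.d.\ $\mathsf{N}(0,\sigma^2)$ and independent of the
covariates. Such noise satisfies Assumption~\ref{as:noise}.

\begin{theorem}\label{thm:lower}
Suppose that Assumption~\ref{as:shift} holds, that the noise is Gaussian,
and that $\max\{n_P,n_Q\}\geq3^{2\beta+\alpha+1}\sigma^2$. In either
regime, and for every $C\geq1$, the family contains a pair $(P,Q)$ such
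that
\[
\inf_{\fhat}\sup_{\fstar\in\cF(\beta,L)}\E\|\fhat-\fstar\|_Q^2
\geq\frac{\min\{L^2,1\}}{32}\,\psi .
\]
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof-lower}. The two regimes
give parts (a) and (b) of~\cite[Thm.~2]{PMW22}, with a constant that does
not depend on $\alpha$, $\beta$ or $C$.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{sec:proof-upper}

Fix $x\in\cX$, let $N$ be the number of covariates in $\B(x,h)$, and
condition on the covariates. If $N\geq1$, then $\fhat_h(x)$ has bias at
most $Lh^\beta$ in absolute value, and variance at most
$\sigma^2/N\leq2\sigma^2/(N+1)$. If $N=0$, its squared error is
$\fstar(x)^2$. In both cases,
\begin{equation}\label{eq:conditional}
\E\big[(\fhat_h(x)-\fstar(x))^2\mid X_1,\dots,X_n\big]
\leq L^2h^{2\beta}+\frac{\|\fstar\|_\infty^2+2\sigma^2}{N+1}.
\end{equation}
Let $p_i$ be the probability that $X_i\in\B(x,h)$. By independence,
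\[
\E\frac1{N+1}=\int_0^1\E(1-t)^N\ud t=\int_0^1\prod_{i=1}^n(1-tp_i)\ud t
\leq\int_0^\infty e^{-t\sum_ip_i}\ud t=\frac1{n\,\mu_n(\B(x,h))}.
\]
Take expectations in~\eqref{eq:conditional} and integrate over $x$ with
respect to $Q$. \qed

\subsection{Proof of Corollary~\ref{cor:upper}}
\label{sec:proof-cor}

The hypotheses give $r\leq1$ and $\|\fstar\|_\infty\leq L\leq\sigma$. We
also have $\rho_r(Q,Q)\leq2Cr^{-\eta}$. In regime~(b), this holds by
definition. In regime~(a), partition $[0,1]$ into
$\lceil1/r\rceil\leq2/r$ intervals of length at most $r$. Each interval
lies in the ball of radius $r$ about any of its points, and so contributes
at most $1$ to $\rho_r(Q,Q)$.

Since $n\mu_n$ dominates both $n_PP$ and $n_QQ$, and one of the
inequalities~\eqref{eq:r} is an equality,
\[
\frac{\rho_r(\mu_n,Q)}{n}
\leq\min\Big\{\frac{\rho_r(P,Q)}{n_P},\frac{\rho_r(Q,Q)}{n_Q}\Big\}
\leq\frac{2C}{\max\{n_Pr^\alpha,n_Qr^\eta\}}=\frac{2Cr^{2\beta}}{\sigma^2}.
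\]
Theorem~\ref{thm:upper} now bounds the MSE by $(L^2+6C)r^{2\beta}$,
and~\eqref{eq:rate} gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{sec:proof-lower}

We construct the pair, place a tent function on each atom of $Q$, and then
give the tents random signs. Two lemmas are stated along the way and proved
afterwards.

\paragraph{Constructing the source-target pair.}
The condition on the sample sizes ensures that $r\leq1/3$. Let
$M=\lfloor1/(3r)\rfloor$ in regime~(a), and $M=1$ in regime~(b). In both
regimes,
\begin{equation}\label{eq:M}
3Mr\leq1\qquad\text{and}\qquad r^\alpha\leq1/M\leq6r^\eta .
\end{equation}
For $j=1,\dots,M$, put $z_j:=2jr$ and assign masses as follows.
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
point & mass under $P$ & mass under $Q$\\
\midrule
$z_j-r$ & $1/M-r^\alpha$ & $0$\\
$z_j$ & $r^\alpha$ & $1/M$\\
\bottomrule
\end{tabular}
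\end{center}
By~\eqref{eq:M}, this defines two probability measures on $[0,1]$.

\begin{lemma}\label{lem:mass}
We have $P(\B(z_j,h))\geq h^\alpha$ for every $j$ and every $h\in(0,1]$.
\end{lemma}

\noindent Hence $\rho_h(P,Q)\leq h^{-\alpha}$ for $h\in(0,1]$. In
regime~(b), $Q$ is a point mass, so that $\rho_h(Q,Q)=1$ as well. Thus
$(P,Q)$ belongs to the required family for every $C\geq1$.

\paragraph{Constructing the regression functions.}
Let $\tau:=\frac14\min\{L,1\}\,r^\beta$, and define
\[
\phi_j(x):=\tau\Big(1-\frac{|x-z_j|}{r}\Big)_+,\qquad
f_s:=\sum_{j=1}^Ms_j\phi_j\quad\text{for }s\in\{-1,1\}^M .
\]
The tents $\phi_j$ are nonzero on disjoint intervals. So $f_s$ vanishes at
$0$, is bounded by $\tau$ in absolute value, and is $(\tau/r)$-Lipschitz.
It lies in $\cF(\beta,L)$, because
\[
|f_s(x)-f_s(y)|\leq2\tau\min\Big\{1,\frac{|x-y|}{r}\Big\}
\leq2\tau\Big(\frac{|x-y|}{r}\Big)^\beta\leq L|x-y|^\beta .
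\]
Moreover, $\phi_j$ equals $\tau$ at $z_j$ and vanishes at all the other
atoms, so that
\begin{equation}\label{eq:norms}
\|\phi_j\|_P^2=\tau^2r^\alpha\qquad\text{and}\qquad
\|\phi_j\|_Q^2=\tau^2/M .
\end{equation}

\paragraph{Averaging over signs.}
The next lemma holds for any pair $(P,Q)$.

\begin{lemma}\label{lem:signs}
Let $\phi_1,\dots,\phi_M$ be bounded measurable functions with
$\phi_j\phi_k=0$ for $j\neq k$. Under Assumption~\ref{as:shift} and
Gaussian noise, every estimator $\fhat$ satisfies
\[
\max_{\fstar\in\{\sum_j\pm\phi_j\}}\E\|\fhat-\fstar\|_Q^2
\geq\sum_{j=1}^M(1-\lambda_j)\|\phi_j\|_Q^2,
\quad\text{where}\quad
\lambda_j:=\frac{n_P\|\phi_j\|_P^2+n_Q\|\phi_j\|_Q^2}{\sigma^2}.
\]
\end{lemma}

\noindent For our construction, \eqref{eq:norms}, \eqref{eq:M}
and~\eqref{eq:r} give
\[
\lambda_j=\frac{\tau^2}{\sigma^2}\Big(n_Pr^\alpha+\frac{n_Q}{M}\Big)
\leq\frac{n_Pr^{2\beta+\alpha}+6n_Qr^{2\beta+\eta}}{16\sigma^2}
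\leq\frac7{16}<\frac12 .
\]
The minimax risk is therefore at least
$\tau^2/2=\min\{L^2,1\}\,r^{2\beta}/32$, and the theorem follows
from~\eqref{eq:rate}. \qed

\subsubsection{Proof of Lemma~\ref{lem:mass}}

If $h\leq r$, the atom at $z_j$ already has mass $r^\alpha\geq h^\alpha$.
If $h>r$, let $k:=\lceil Mh^\alpha\rceil\in\{1,\dots,M\}$, and choose $k$
consecutive blocks $\{z_i-r,z_i\}$ that include the $j$th. Their union has
$P$-mass $k/M\geq h^\alpha$ and diameter $(2k-1)r$, so it suffices to check
that $(2k-1)r\leq h$. This is clear if $k=1$. If $k\geq2$, then $M\geq2$,
so we are in regime~(a), and $\alpha\geq1$. Hence
\[
(2k-1)r\leq3(k-1)r<3Mr\,h^\alpha\leq h . \tag*{\qedsymbol}
\]

\subsubsection{Proof of Lemma~\ref{lem:signs}}

Draw $s$ uniformly from $\{-1,1\}^M$, independently of the covariates and
the noise, and let $\fstar=f_s=\sum_js_j\phi_j$. Expectations below include
this draw. Since $f_s^2=\sum_j\phi_j^2$ does not depend on $s$, the Gaussian
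likelihood is proportional, as a function of $s$, to
\[
\prod_{j=1}^Me^{s_jW_j},\qquad\text{where}\quad
W_j:=\frac1{\sigma^2}\sum_{i=1}^n\phi_j(X_i)Y_i .
\]
The posterior mean of $s_j$ is therefore $\tanh W_j$. Where
$\phi_j(x)\neq0$, we have $f_s(x)=s_j\phi_j(x)$. The posterior mean
minimizes squared error and is orthogonal to its residual, so at such a
point
\begin{equation}\label{eq:bayes}
\E\big(\fhat(x)-f_s(x)\big)^2\geq\phi_j(x)^2\,\E(s_j-\tanh W_j)^2
=\phi_j(x)^2\big(1-\E[s_j\tanh W_j]\big).
\end{equation}
Substituting $Y_i=f_s(X_i)+\xi_i$ gives $s_jW_j=\Lambda_j+G_j$, where
\[
\Lambda_j:=\frac1{\sigma^2}\sum_{i=1}^n\phi_j(X_i)^2\geq0
\qquad\text{and}\qquad
G_j:=\frac{s_j}{\sigma^2}\sum_{i=1}^n\phi_j(X_i)\xi_i .
\]
Here $\E\Lambda_j=\lambda_j$, and $G_j$ is symmetric about zero. As $\tanh$
is odd and $1$-Lipschitz,
\[
\E[s_j\tanh W_j]=\E\tanh(\Lambda_j+G_j)\leq\E\Lambda_j+\E\tanh G_j=\lambda_j .
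\]
Insert this in~\eqref{eq:bayes} and integrate with respect to $Q$. This
proves the bound for the average over $s$, and hence for the maximum. \qed

\section{Discussion}
\label{sec:discussion}

The two halves of the proof turn on the same quantity, the expected number
of covariates within distance about $r$ of a target point. Its reciprocal
bounds the variance of a local average. When it is a small multiple of
$\sigma^2/\tau^2$, the sign of a tent of height $\tau$ cannot be estimated
much better than by guessing.

Our pair depends on the sample sizes, as the statement of the theorem
allows and as does the pair used in~\cite{PMW22} for regime~(a). For
regime~(b), that paper uses a fixed pair: $Q$ is the point mass at $1$, and
$P$ has density $\alpha(1-x)^{\alpha-1}$. Lemma~\ref{lem:signs} covers this
pair too. A single tent $\phi$ centered at $1$ has $\|\phi\|_Q^2=\tau^2$
and $\|\phi\|_P^2\leq\tau^2r^\alpha$, and the same computation gives the
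same bound.

Theorem~\ref{thm:lower} concerns the hardest pair in a family. Individual
pairs can admit faster rates~\cite{SZ22,ZY25}, and we have not addressed
the question of the optimal rate for an arbitrary given pair.

\end{document}
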